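# Sharp error bounds for the slowly varying envelope approximation, down to single-cycle pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a pulse of wavelength ε and width β in a cubic dispersive hyperbolic system. Colin and Lannes bounded the error of the slowly varying envelope approximation (SVEA) by $O(\varepsilon/\beta)$ for times $O(1/\varepsilon)$. Baumstark and Jahnke obtained $O(\varepsilon^2)$ for fixed β, and $O(\varepsilon^3)$ when the third harmonic is retained. We prove the bound $\varepsilon^2+(\varepsilon/\beta)^3$ and show that it is the exact order for the Maxwell–Lorentz system. For pulses launched on one convex branch we prove $O(\varepsilon^2)$ uniformly in $\varepsilon\le\beta\le1$. With the third harmonic we prove the optimal order $\varepsilon^4$. For non-resonant systems we obtain the optimal order $\varepsilon^{J+1}$ with harmonics up to any odd J.

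## 1. Setting and results

### 1.1 The problem

Let $0<\varepsilon\le\beta\le1$ and $\delta=\varepsilon/\beta$. On $\mathbb R^d$ consider
$$\partial_tu+A(\partial)u+\varepsilon^{-1}Eu=\varepsilon T(u,u,u),\qquad u(0,x)=p(x/\beta)e^{ik\cdot x/\varepsilon}+\mathrm{c.c.}\tag{1}$$
Here $A(\partial)=\sum A_j\partial_j$ with $A_j$ real symmetric, and $E$ is real and skew-symmetric. The map $T$ is real trilinear, and is extended complex-trilinearly.

As in [CL], we assume that for $\xi\ne0$
$$H(\xi):=A(\xi)-iE=\sum_l\omega_l(\xi)\pi_l(\xi),$$
with distinct smooth eigenvalues and smooth orthogonal projectors. Fix $k\neq0$ and put $\omega=\omega_1(k)$, $c_g=\nabla\omega_1(k)$.

We use the variables $\sigma=\varepsilon t$ and $y=x/\beta$, and set
$$L_j=\partial_\sigma+i\varepsilon^{-2}H(jk+\delta D),\qquad D=-i\nabla_y.$$
For odd $J\ge1$, or $J=\infty$, consider
$$L_ju_j=\sum_{a+b+c=j}T(u_a,u_b,u_c),\qquad u_1(0)=p,\quad u_{-1}(0)=\bar p,\quad u_j(0)=0\ \ (|j|>1),\tag{$S_J$}$$
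where all indices are odd and at most $J$ in modulus. By uniqueness, $u_{-j}=\bar u_j$. Put $u^{(J)}=\sum_ju_je^{ijk\cdot y/\delta}$.

The function $u=u^{(\infty)}$ solves (1), and $u^{(1)}$ is the SVEA. Its coefficient $U=u_1$ solves
$$L_1U=\mathcal T(U):=T(\bar U,U,U)+T(U,\bar U,U)+T(U,U,\bar U).$$
The envelope of [CL] is $e^{i\omega t/\varepsilon}U$. We study
$$\mathcal E_J=\|u-u^{(J)}\|_{L^\infty([0,\tau/\varepsilon]\times\mathbb R^d)}.$$

**Norms.** Normalize the Fourier transform so that $\widehat{fg}=\hat f*\hat g$. Let
$$|f|_W=\int|\hat f|,\qquad |f|_N=\operatorname{ess\,sup}\,\langle\xi\rangle^N|\hat f(\xi)|\quad(N>d),$$
and call the corresponding spaces $W$ and $Y_N$. For functions, $f=O(\alpha)$ means $|f|_N\le C_N\alpha$ for **every** $N$, uniformly in $\sigma,\varepsilon,\beta$. We write $O_W(\alpha)$ for a bound in $W$ only.

**Standing hypotheses.**

- The profile $p$ may depend on $\varepsilon,\beta$, and $p=O(1)$. This covers the short pulses of [CL] with Schwartz profile. It is stronger than the Wiener regularity required in [CL].
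- $U$ exists on $[0,\tau]$ and is bounded there in $W$, uniformly in $\varepsilon,\beta$. This always holds for some $\tau>0$ depending only on $|p|_W$.

Constants never depend on ε or β. A statement $\mathcal E_J\lesssim\eta$ means that, whenever η is small enough, $u$ and $u^{(J)}$ exist on the whole interval and $\mathcal E_J\le C\eta$.

We use the following conditions, each for all $i,l$.

- **(P)** $(1-\pi_1(k))p=O(\delta)$.
- **(R0)** $3\omega\ne\omega_l(3k)$.
- **(R1)** $2\omega+\omega_i(k)\ne\omega_l(3k)$. This contains (R0).
- **(G)** $c_g\neq\nabla\omega_l(3k)$.

The two examples of [CL] are the Klein–Gordon system (KG) and the Maxwell–Lorentz system (ML), with $\omega_1$ the top branch. They are recalled in §6.

### 1.2 Previous results

Colin and Lannes [CL, Theorem 1] assume (R0), a spectral gap, and polarization up to $O(\varepsilon)$. For the data (1) they obtain $\mathcal E_1\lesssim\delta$. This justifies the "practical rule" that the SVEA is valid when $\beta\gg\varepsilon$.

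For a fixed envelope (β = 1), Baumstark and Jahnke proved $\mathcal E_3\lesssim\varepsilon^2$ in [BJ1]. In [BJ2] they proved $\mathcal E_1\lesssim\varepsilon^2$ and $\mathcal E_3\lesssim\varepsilon^3$ under further non-resonance conditions. These are the best bounds I know. As I recall, their condition for $\mathcal E_1$ is (R1), and their numerics suggest the order $\varepsilon^4$ for $\mathcal E_3$. Their constants depend on derivatives of the envelope, which blow up as $\beta\to0$.

Babin and Figotin [BF1] treat two independent small parameters. In our notation, their wavepacket approximations have errors of the form $\varepsilon^2+\delta^s$, provided that the branches carried by the data generate no new resonances. This gives no smallness when $\beta\sim\varepsilon$. Moreover, data satisfying (P) generally put mass δ on the other branches, and these do resonate for ML and for KG with $d\ge2$.

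Baumstark, Jahnke and Lubich [BJL] reach arbitrary order for specially constructed polarized solutions, rather than for the given data (1). Other reduced models are studied in [JM, LMS].

### 1.3 New results

**Theorem 1 (short pulses).** Assume (P) and (G).

(a) Under (R0), $\mathcal E_1\lesssim\varepsilon^2\log(2/\varepsilon)+(\varepsilon/\beta)^3$.

(b) Under (R1), $\mathcal E_1\lesssim\varepsilon^2+(\varepsilon/\beta)^3$.

(c) For ML, let $p=f\mathbf e$, where $f\neq0$ is a fixed Schwartz function and $\mathbf e$ is a linearly polarized eigenvector of $H(k)$ for ω. For all but finitely many $|k|$, and for small $\varepsilon/\beta$,
$$\mathcal E_1\asymp\varepsilon^2+(\varepsilon/\beta)^3.$$

In particular, second-order accuracy in (c) holds precisely when $\beta\gtrsim\varepsilon^{1/3}$. The cubic term comes from polarizing the data only at the central wave vector. It disappears when each frequency is polarized.

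**Theorem 2 (uniformity in the pulse width).** Assume (R0) and $\pi_1(k+\delta D)p=p$. Let $d\ge2$, and assume:

**(C)** $\omega_1$ extends smoothly to $\mathbb R^d$, its derivatives of order at least 2 are bounded, and $\omega_1''(\xi)\gtrsim\langle\xi\rangle^{-m}I$ for some $m$.

Then
$$\mathcal E_1\lesssim\varepsilon^2\qquad\text{uniformly for }\varepsilon\le\beta\le1.$$
The same conclusion holds for KG with $d=1$.

Theorem 2 applies to ML and KG for every $k\ne0$. For such data the practical rule is therefore not needed. For small β the nonlinear effect is itself small, and the proof uses this.

**Theorem 3 (third harmonic).** Let β = 1 and let $p$ be bounded in the Schwartz class. Assume (P), (R1), (G), and

- **(R5)** $\omega_l(5k)\notin\{2\omega+\omega_i(3k),\ 4\omega+\omega_i(k)\}$ for all $i,l$;
- **(G′)** $\nabla\omega_i(k)\ne c_g$ for $i\ne1$.

Then $\mathcal E_3\lesssim\varepsilon^4$.

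The spectral conditions of Theorems 1 and 3 hold for ML, and for KG in every dimension, for all but finitely many $|k|$.

**Theorem 4 (all orders).** Let $J$ be odd. Assume:

**(N$_J$)** $\omega_l(jk)\ne\sum_{i=1}^q\omega_{l_i}(j_ik)$ for all branches, whenever $q\ge3$ and $j_i\geq1$ are odd and $j=\sum j_i\le J+2$.

Then, with no polarization assumption, $\mathcal E_J\lesssim\varepsilon^{J+1}+(\varepsilon/\beta)^s$ for every $s>0$.

For KG with $d=1$, (N$_J$) holds for all but finitely many $|k|$. The case $J=1$ of Theorem 4 is close to [BF1]; the new content is $J\ge3$. The powers of ε in Theorems 2–4 are optimal (§7).

**Methods.** Lemma 2(a) below is a normal form in the sense of Shatah [Sh]. The localization in frequency and the gain from unequal group velocities follow ideas of Babin and Figotin [BF1, BF2]. We also use the classical $TT^*$ argument for Strichartz estimates, and the Plancherel proof of local smoothing [KPV]. The versions we need are proved here.

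## 2. Tools

Let $S_j(\sigma)=\exp(-i\sigma\varepsilon^{-2}H(jk+\delta D))$, which is an isometry of $W$ and of $Y_N$. Put
$$I_jF(\sigma)=\int_0^\sigma S_j(\sigma-\sigma')F(\sigma')\,d\sigma'.$$
For $X=W$ or $Y_N$ we have $X\subset W\subset L^\infty$ and
$$|fg|_X\lesssim|f|_X|g|_W+|f|_W|g|_X.\tag{2}$$
For sequences write $\|v\|_X=\sum_j|v_j|_X$. Let $\mathcal N_j(v)$ denote the right side of $(S_J)$.

**Lemma 1 (stability).** Let $J\le\infty$.

(i) A solution of $(S_J)$ that is bounded in $\|\cdot\|_W$ on $[0,\tau]$ is bounded in every $\|\cdot\|_{Y_N}$.

(ii) Let $v$ be bounded in $\|\cdot\|_W$ and satisfy $v_j=S_ju_j(0)+I_j\mathcal N_j(v)-r_j$. If $\sup\|r\|_W$ is small enough, the solution $(u_j)$ of $(S_J)$ exists on $[0,\tau]$, and
$$\|(u-v-r)(\sigma)\|_W\lesssim\sigma\sup_{[0,\sigma]}\|r\|_W.$$
The same estimate holds in $Y_N$ if $v$ is bounded there.

*Proof.* (i) By (2), $\|\mathcal N(v)\|_X\lesssim\|v\|_W^2\|v\|_X$. So, on intervals whose length depends only on $N$ and the $W$ bound, the Picard iterates converge in $W$ and at most double their $Y_N$ norm. Balls of $Y_N$ are closed in $W$. Finitely many such intervals cover $[0,\tau]$.

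(ii) We have $u-v-r=I(\mathcal N(u)-\mathcal N(v))$, and $\mathcal N$ is Lipschitz on bounded sets. Apply Gronwall's lemma as long as $\|u-v\|_W\le1$, and continue the solution. For $Y_N$, use (i) and the same identity. ∎

In particular $U=O(1)$. Regard the SVEA as an approximate solution of $(S_\infty)$. Its only defects are $r_3=R$ and $r_{-3}=\bar R$, where
$$R=I_3T(U,U,U).$$
Hence
$$\mathcal E_1\lesssim\sup_{[0,\tau]}|R|_W.\tag{3}$$

### Waves and their interactions

Fix a small $\rho>0$, and let χ be the Fourier projection onto $\{|\delta\xi|\le\rho\}$. Only finitely many smallness conditions will be imposed on ρ. They depend only on $H$, $k$ and $J$. Since $|(1-\chi)f|_N\lesssim\delta^s|f|_{N+s}$,
$$f=O(1)\quad\Longrightarrow\quad(1-\chi)f=O(\delta^s)\ \text{ for every }s.\tag{4}$$

A *wave of type $(j,l)$ and size α* is a function $f(\sigma,y)$ such that
$$f=\chi\pi_l(jk+\delta D)f,\qquad f=O(\alpha),\qquad L_jf=O(\alpha).$$
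Its *harmonic* is $j$, its *frequency* is $\omega_l(jk)$, and its *velocity* is $\nabla\omega_l(jk)$. Since $\overline{H(\xi)}=-H(-\xi)$, its conjugate is a wave with the opposite harmonic and frequency.

A *multiplier* is an operator of the form
$$\widehat{M(f_1,\dots,f_q)}(\xi)=\int_{\xi_1+\dots+\xi_q=\xi}m(\xi_1,\dots,\xi_q)[\hat f_1(\xi_1),\dots,\hat f_q(\xi_q)],$$
where the $q$-linear symbol $m$ is measurable, uniformly bounded and independent of σ. Multipliers are bounded on $W$ and $Y_N$. Compositions of multipliers are multipliers.

**Lemma 2.** Let $q$ be odd, and let $f_1,\dots,f_q$ be waves of types $(j_i,l_i)$ and sizes $\alpha_i$. Put $j=\sum j_i$, $\alpha=\prod\alpha_i$, and $F=\pi_l(jk+\delta D)M(f_1,\dots,f_q)$.

(a) If $\omega_l(jk)\ne\sum\omega_{l_i}(j_ik)$, there is a multiplier $M'$ such that $B=M'(f_1,\dots,f_q)$ satisfies
$$L_j(\varepsilon^2B)=F+O(\varepsilon^2\alpha).$$
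In particular $I_jF=O(\varepsilon^2\alpha)$.

(b) If some $f_i$ has velocity different from $\nabla\omega_l(jk)$, then
$$|I_jF|_W\lesssim\alpha\,\varepsilon^2\delta^{-1}\Lambda,\qquad\Lambda:=\log(2/\varepsilon).$$

*Proof.* On the convex set where all $|\delta\xi_i|\le\rho$, define the bounded phase
$$\Phi=\omega_l\Big(jk+\delta\sum\xi_i\Big)-\sum\omega_{l_i}(j_ik+\delta\xi_i).$$

(a) For small ρ we have $|\Phi|\gtrsim1$. Let $M'$ have symbol $\pi_l(jk+\delta\sum\xi_i)\,m/(i\Phi)$ on this set, and zero elsewhere. Differentiation gives
$$L_j(\varepsilon^2B)=F+\varepsilon^2\sum_iM'(f_1,\dots,L_{j_i}f_i,\dots,f_q).$$
The last assertion follows from $I_jL_jB=B-S_jB(0)$.

(b) The profiles $g_i=e^{i\sigma\omega_{l_i}(j_ik+\delta\xi_i)/\varepsilon^2}\hat f_i$ satisfy $|g_i|+|\partial_\sigma g_i|\lesssim\alpha_i\langle\xi_i\rangle^{-N}$. Up to a unimodular factor, the time integral in $\widehat{I_jF}$ is
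$$\int_0^\sigma e^{i\sigma'\Phi/\varepsilon^2}\pi_l\,m[g_1,\dots,g_q]\,d\sigma'.$$
Estimate it either directly or after one integration by parts. This gives
$$|I_jF|_W\lesssim\alpha\int\min(1,\varepsilon^2/|\Phi|)\prod_\nu\langle\xi_\nu\rangle^{-N}\,d\xi_1\cdots d\xi_q.$$

By hypothesis, for small ρ there are an index $i$ and a unit vector $e$ with $|e\cdot\nabla_{\xi_i}\Phi|\gtrsim\delta$ on the whole set. On each line in this direction, use Φ as the variable. The integral of the minimum along the line is at most
$$C\delta^{-1}\int_{|\Phi|\le C}\min(1,\varepsilon^2/|\Phi|)\,d\Phi\lesssim\varepsilon^2\delta^{-1}\Lambda.$$
Bound $\langle\xi_i\rangle^{-N}$ by $\langle\xi_i-(e\cdot\xi_i)e\rangle^{-N}$ and integrate in the remaining variables. ∎

### Structure of the envelope

Let $\Pi=\chi\pi_1(k+\delta D)$ and $V=\Pi U$. Then $V$ is a wave of type $(1,1)$ and size 1.

The input frequencies in $\mathcal T(V)$ sum to ω, and $\omega\ne\omega_l(k)$ for $l\ne1$. So Lemma 2(a) provides $B=(\chi-\Pi)B=O(1)$ with
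$$L_1(\varepsilon^2B)=(\chi-\Pi)\mathcal T(V)+O(\varepsilon^2).$$
Put $Z=(\chi-\Pi)U-\varepsilon^2B$. Then
$$\begin{gathered}\chi U=V+Z+O(\varepsilon^2),\qquad Z(0)=(\chi-\Pi)p+O(\varepsilon^2),\\ L_1Z=(\chi-\Pi)\big(\mathcal T(U)-\mathcal T(V)\big)+O(\varepsilon^2).\end{gathered}\tag{5}$$

**Lemma 3.** Under (P), $Z$ is a sum of waves $Z_l$ of types $(1,l)$, $l\neq1$, and size δ. For every $s$,
$$U=V+Z+O(\varepsilon^2+\delta^s).$$

*Proof.* The decomposition follows from (4) and (5). On $|\delta\xi|\le\rho$ we have $|\pi_1(k+\delta\xi)-\pi_1(k)|\lesssim\delta|\xi|$. Also $\varepsilon^2\le\delta$. So (P) gives $Z(0)=O(\delta)$.

By (5), $|L_1Z|_N\lesssim|Z|_N+\delta$. Gronwall's lemma gives $Z=O(\delta)$, and then $L_1Z=O(\delta)$. Take $Z_l=\pi_l(k+\delta D)Z$. ∎

## 3. Proof of Theorem 1(a) and (b)

By Lemma 3, up to $O(\varepsilon^2+\delta^4)$, $R$ is a finite sum of terms
$$I_3\pi_l(3k+\delta D)T(f_1,f_2,f_3),\qquad f_i\in\{V,Z_2,Z_3,\dots\}.\tag{6}$$
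By (G), Lemma 2(b) applies whenever one factor is $V$. We obtain the following bounds in $W$.

| Number of factors $Z_i$ | Reason | Bound |
|---|---|---|
| 0 | (R0), Lemma 2(a) | $\varepsilon^2$ |
| 1 | (G), Lemma 2(b) | $\varepsilon^2\Lambda$ |
| 1, if (R1) holds | Lemma 2(a) | $\varepsilon^2\delta$ |
| 2 | (G), Lemma 2(b) | $\varepsilon^2\delta\Lambda$ |
| 3 | size of the factors | $\delta^3$ |

Finally,
$$\varepsilon^2\delta\Lambda\lesssim\varepsilon^2+\delta^4.\tag{7}$$
This is clear if $\delta\Lambda\le1$. Otherwise $\varepsilon^2\Lambda\lesssim\Lambda^{-4}\le\delta^4$. Now (3) proves (a) and (b). ∎

## 4. Proof of Theorem 2

Dispersion limits the nonlinear interaction to size $\beta^2$, and the spectral tail has size $\delta^2$. The proof combines these two gains, using $\beta^2\delta^2=\varepsilon^2$. Assume first that $d\geq2$.

**Step 1: a Strichartz estimate.** Put $\Omega(\xi)=\delta^{-2}\omega_1(k+\delta\xi)$. The propagator on the first branch is
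$$\mathcal S(\sigma)=e^{-i(\sigma/\beta^2)\Omega(D)}.$$
We claim that if $\hat g$ is supported in $|\xi|\le\lambda$, with $\lambda\ge1$, then
$$\|\mathcal S(\sigma)g\|_{L^3_\sigma L^6_y}\lesssim\beta^{2/3}\lambda^C|g|_{L^2}.\tag{8}$$

Let φ be a real smooth cutoff, equal to 1 on the unit ball and supported in $|\xi|\le2$. Consider
$$K(t,y)=\int e^{i\psi}\varphi(\xi/\lambda)^2\,d\xi,\qquad\psi=y\cdot\xi-t\Omega(\xi).$$
By (C) and $\delta\le1$, the derivatives of Ω of order at least 2 are uniformly bounded, and $\Omega''\gtrsim\lambda^{-m}I$ on the support.

For $|t|\ge1$ put $\partial=|t|^{-1/2}\nabla_\xi$ and $z=\partial\psi$. All ∂-derivatives of $z$ of positive order are bounded. The operator $(1+|z|^2)^{-1}(1-iz\cdot\partial)$ fixes $e^{i\psi}$. Its coefficients and their ∂-derivatives are bounded by $C\langle z\rangle^{-1}$. Integrating by parts $d+1$ times gives
$$|K|\lesssim\int_{|\xi|\le2\lambda}\langle z\rangle^{-d-1}d\xi\lesssim\lambda^{md}|t|^{-d/2}.$$
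In the last step we changed variables from ξ to $z$. This map is injective by convexity.

Also $|K|\lesssim\lambda^d$. Since $d\ge2$, we get $|K|\lesssim\lambda^C/|t|$ for all $t\neq0$. Interpolation with the $L^2$ bound yields
$$\|\mathcal S(\sigma)\varphi(D/\lambda)^2\|_{L^{6/5}\to L^6}\lesssim\lambda^C\beta^{4/3}|\sigma|^{-2/3}.$$
By the Hardy–Littlewood–Sobolev inequality, convolution with $|\sigma|^{-2/3}$ maps $L^{3/2}(\mathbb R)$ to $L^3(\mathbb R)$. The $TT^*$ argument now gives (8).

**Step 2: a trilinear estimate.** Let $|f|_{W^2}=\int\langle\xi\rangle^2|\hat f|$, which is an algebra norm up to a constant. If $g_i=O(\alpha_i)$, then
$$\int_0^\tau|T(\mathcal Sg_1,\mathcal Sg_2,\mathcal Sg_3)|_{W^2}\,d\sigma\lesssim\beta^2\alpha_1\alpha_2\alpha_3,\tag{9}$$
and the same holds with any of the factors conjugated.

To see this, split $g_i$ into dyadic pieces with $\langle\xi\rangle\sim\lambda_i$. By Cauchy–Schwarz, the $W^2$ norm of a product of three pieces is at most $C(\max\lambda_i)^{2+d/2}$ times its $L^2$ norm. Apply Hölder's inequality and (8). The sum converges, because the $L^2$ norms of the pieces are at most $C_N\alpha_i\lambda_i^{-N}$ for every $N$.

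**Step 3: the tail.** By polarization, $U_0:=S_1p=\mathcal Sp$. Write
$$U-U_0=I_1\mathcal T(U_0)+I_1\big(\mathcal T(U)-\mathcal T(U_0)\big).$$
By (9) and Gronwall's lemma, $|U-U_0|_{W^2}\lesssim\beta^2$. Hence $|(1-\chi)(U-U_0)|_W\lesssim\delta^2\beta^2=\varepsilon^2$, and
$$U=\chi U+G+O_W(\varepsilon^2),\qquad G=\mathcal S(1-\chi)p=O(\delta^2).$$

Consider a cubic term in $\chi U$, $G$ and their conjugates that contains at least one factor $G$ or $\bar G$. Replacing $\chi U$ by $\chi U_0=\mathcal S\chi p$ changes it by $O_W(\delta^2\beta^2)$. By (9), the resulting term has $L^1_\sigma W$ norm at most $C\delta^2\beta^2$. Therefore
$$\int_0^\tau\Big(|\mathcal T(U)-\mathcal T(\chi U)|_W+|T(U,U,U)-T(\chi U,\chi U,\chi U)|_W\Big)d\sigma\lesssim\varepsilon^2.\tag{10}$$

**Step 4: conclusion.** We have $(\chi-\Pi)p=0$. So (5) and (10) give
$$|Z(\sigma)|_W\lesssim\varepsilon^2+\int_0^\sigma|Z|_W.$$
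Thus $\chi U=V+O_W(\varepsilon^2)$. Using (10) again, $R=I_3T(V,V,V)+O_W(\varepsilon^2)$. By (R0) and Lemma 2(a), $R=O_W(\varepsilon^2)$. Apply (3).

**KG with $d=1$.** The only branches are $\pm\omega_1$, where $\omega_1(\zeta)=(\zeta^2+v^2)^{1/2}$. For $\zeta=\zeta_1+\zeta_2+\zeta_3$, the triangle inequality in $\mathbb R^2$ gives
$$\omega_1(\zeta_1)+\omega_1(\zeta_2)+\omega_1(\zeta_3)\pm\omega_1(\zeta)\ge(\zeta^2+9v^2)^{1/2}-(\zeta^2+v^2)^{1/2}\gtrsim\langle\zeta\rangle^{-1}.$$

Take χ = 1 in the construction of $V$ and $Z$. Up to sign and relabelling, the phases Φ for $(1-\Pi)\mathcal T(V)$ and for $T(V,V,V)$ all have the form above. So the symbols in the proof of Lemma 2(a) grow at most polynomially, uniformly in $\delta\le1$. This is harmless, because we control every $Y_N$ norm.

Thus (5) holds with χ = 1. Gronwall's lemma gives $U=V+O(\varepsilon^2)$, and then $R=O(\varepsilon^2)$. ∎

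## 5. Higher harmonics

In this section $(u_j)$ is the solution of $(S_\infty)$. Lemma 1(ii), applied to $(S_J)$ with $v=(u_j)_{|j|\le J}$, gives
$$\mathcal E_J\lesssim\sup_\sigma\sum_{|i|\ge J+2}|u_i|_W.\tag{11}$$

**Lemma 4.** Let $j=2n+1\ge3$ and $0<h\le1$. Suppose that $(u_i)$ is bounded in $\|\cdot\|_W$, and that $u_a=O(h^{(|a|-1)/2})$ for $|a|<j$. Put
$$F_j=\sum_{a+b+c=j,\ a,b,c>0}T(u_a,u_b,u_c).$$
Then, for $X=W$ or $Y_N$,
$$\sum_{|i|\ge j}|u_i|_X+|L_ju_j-F_j|_X\lesssim h^n+\sup_\sigma|I_jF_j|_X.$$

*Proof.* Consider the equations with $|i|\ge j$. The terms containing an index of modulus at least $j$ have total norm $\lesssim\sum_{|i|\ge j}|u_i|_X$.

There are finitely many other terms, each of size $O(h^{(|a|+|b|+|c|-3)/2})$. The odd number $|a|+|b|+|c|$ is at least $j$, with equality only for the terms of $F_j$ and $\bar F_j$. All the remaining terms are therefore $O(h^n)$. Apply Gronwall's lemma. ∎

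### Proof of Theorem 4

The function $\chi U$ is a sum of waves of size 1. By (4), (N$_J$) and Lemma 2(a), $R=O(\varepsilon^2+\delta^s)$. So $(u_j)$ exists on $[0,\tau]$ and is bounded in every $\|\cdot\|_{Y_N}$.

Let $n_*=(J+1)/2$ and $h=\max(\varepsilon^2,\delta^{s/n_*})$. A *monomial of harmonic $j$* is an expression $\varepsilon^{q-1}M(f_1,\dots,f_q)$, where $q\ge1$ is odd, each $f_i$ is a wave of harmonic $j_i>0$ and size $h^{(j_i-1)/2}$, and $\sum j_i=j$. Since $\varepsilon^2\le h$, such a monomial is $O(h^{(j-1)/2})$.

We prove by induction on $j=2n+1\le J+2$ that
$$\sum_{|i|\ge j}|u_i|_N\lesssim h^n\ \text{ for all }N,\qquad u_j=\text{a finite sum of monomials of harmonic }j\ +O(h^{n_*}).$$
For $j=1$, use the waves $\chi\pi_l(k+\delta D)u_1$ and (4).

Let $j\ge3$. By the induction hypothesis, up to $O(h^{n_*})$, $F_j$ is a finite sum of terms $\varepsilon^{q-3}M(f_1,\dots,f_q)$, with $q\ge3$ and waves as above. By (N$_J$), Lemma 2(a) applies to each spectral component of each term. It gives a sum $B_j$ of monomials of harmonic $j$ such that
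$$L_jB_j=F_j+O(h^n).$$
Hence $I_jF_j=O(h^n)$. Lemma 4 gives the first assertion, and also $L_j(u_j-B_j)=O(h^n)$.

So $w_j=\chi(u_j-B_j)$ is a sum of waves of size $h^n$, which are monomials with $q=1$. By (4), $u_j=w_j+\chi B_j+O(\delta^s)$. This completes the induction.

Take $j=J+2$ and use (11). ∎

### Proof of Theorem 3

Here δ = ε. By Lemma 3, $U=V+Z+O(\varepsilon^2)$, with $Z$ of size ε.

**Step 1: the third harmonic.** By (R1) and Lemma 2(a), there is $B_3=M_0(V,V,V)+M_1(V,V,Z)$ with
$$L_3(\varepsilon^2B_3)=T(U,U,U)+O(\varepsilon^2).$$
Thus $R=O(\varepsilon^2)$. By Lemma 1, $(u_j)$ exists on $[0,\tau]$, $u_1=U+O(\varepsilon^2)$, and $\sum_{|j|\ge3}|u_j|_N\lesssim\varepsilon^2$.

It follows that $L_3u_3=T(U,U,U)+O(\varepsilon^2)$. So $w=\chi(u_3-\varepsilon^2B_3)$ is a sum of waves of harmonic 3 and size $\varepsilon^2$. By (4),
$$u_3=w+\varepsilon^2\chi B_3+O(\varepsilon^4).$$

**Step 2: reduction to one interaction.** By (11) and Lemma 4 with $h=\varepsilon^2$, it suffices to show $I_5F_5=O_W(\varepsilon^4)$. Up to $O(\varepsilon^4)$, $F_5$ consists of terms
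$$M(w,V,V),\qquad\varepsilon^2M(V,V,V,V,V),\qquad\varepsilon^2M(V,V,V,V,Z),$$
and of the permutations of $T(w,V,Z)$.

By (R5) and Lemma 2(a), the first three kinds contribute $O(\varepsilon^4)$. The last kind can be resonant. We show that
$$\int_0^\tau|T(w,V,Z)|_W\,d\sigma\lesssim\varepsilon^4.\tag{12}$$
The order of the arguments plays no role in the proof. Write $f^\sharp(\sigma,y)=f(\sigma,y+c_g\sigma/\varepsilon)$.

**Step 3: $V$ is localized in the moving frame.** We have $L_1V=\Pi\mathcal T(U)=\pi_1(k)\mathcal T(V)+O(\varepsilon)$. By Taylor's formula for $\omega_1$, the function $e^{i\omega\sigma/\varepsilon^2}V^\sharp$ satisfies
$$\partial_\sigma\Psi+\tfrac i2D\cdot\omega_1''(k)D\,\Psi=\pi_1(k)\mathcal T(\Psi),\qquad\Psi(0)=\pi_1(k)p,$$
up to $O(\varepsilon)$ in the equation and in the data. The proof of Lemma 1 applies to this equation. Its exact solution Ψ therefore exists on $[0,\tau]$, is $O(1)$, and satisfies
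$$V^\sharp=e^{-i\omega\sigma/\varepsilon^2}\Psi+O_W(\varepsilon).\tag{13}$$

All derivatives of Ψ are bounded in $L^2\cap L^\infty$. The standard $L^2$ estimates for $y^\mu\partial^\gamma\Psi$ then close by induction on $|\mu|$. Indeed, the commutator with the linear part has lower weight, and the cubic term is bounded by $C\sum_{\gamma'\le\gamma}|y^\mu\partial^{\gamma'}\Psi|_{L^2}$. Hence Ψ is bounded in the Schwartz class.

**Step 4: the other waves leave this frame.** Let $f$ be a wave of type $(j,l)$ and size α, with velocity different from $c_g$. We claim that for every γ
$$\|\langle y\rangle^{-1}\partial^\gamma f^\sharp\|_{L^2([0,\tau]\times\mathbb R^d)}\lesssim\varepsilon^{1/2}\alpha.\tag{14}$$

We have $(\partial_\sigma+i\Theta(D))f^\sharp=(L_jf)^\sharp$, where $\Theta(\xi)=\varepsilon^{-2}(\omega_l(jk+\varepsilon\xi)-\varepsilon c_g\cdot\xi)$. For small ρ, after a rotation, $|\partial_{\xi_1}\Theta|\gtrsim1/\varepsilon$ on $|\varepsilon\xi|\le\rho$.

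Let $g=\chi g$. Change variables from $\xi_1$ to Θ and use Plancherel's theorem in $(\sigma,y_2,\dots,y_d)$. For every $y_1$ this gives
$$\int|e^{-i\sigma\Theta(D)}g|^2\,d\sigma\,dy_2\cdots dy_d=C\int\frac{|\hat g|^2}{|\partial_{\xi_1}\Theta|}\,d\xi\lesssim\varepsilon|g|_{L^2}^2.$$
Integrate against $\langle y_1\rangle^{-2}dy_1$. Duhamel's formula and Minkowski's inequality then give (14).

**Step 5: proof of (12).** The $W$ norm is translation invariant. The remainder in (13) contributes at most $C\varepsilon^2\cdot\varepsilon\cdot\varepsilon$.

For the main term, use $|F|_W\lesssim\sum_{|\gamma|\le d+1}|\partial^\gamma F|_{L^1}$ and the Schwartz bounds on Ψ:
$$|T(w^\sharp,\Psi,Z^\sharp)|_W\lesssim\sum_{|\gamma|,|\gamma'|\le d+1}|\langle y\rangle^{-1}\partial^\gamma w^\sharp|_{L^2}\,|\langle y\rangle^{-1}\partial^{\gamma'}Z^\sharp|_{L^2}.$$
By (G) and (G′), estimate (14) applies to all components of $w$ and $Z$. By Cauchy–Schwarz, the time integral is $\lesssim\varepsilon^{5/2}\varepsilon^{3/2}=\varepsilon^4$. ∎

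## 6. The two examples

Write $r=|\xi|$.

**KG.** For a fixed $v\in\mathbb R^d\setminus\{0\}$,
$$A(\xi)=\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix},\qquad E=\begin{pmatrix}0&-v^T\\ v&0\end{pmatrix},\qquad T(a,b,c)=(a\cdot b)Ec.$$
The branches are $\pm\omega_1$, with $\omega_1=(r^2+|v|^2)^{1/2}$, and also 0 if $d\ge2$.

**ML.** For $d=3$ and $u=(\mathbf B,\mathbf E,\mathbf Q,\mathbf P)$,
$$\begin{aligned}&\partial_t\mathbf B+\operatorname{curl}\mathbf E=0,&&\partial_t\mathbf E-\operatorname{curl}\mathbf B+\mathbf Q/\varepsilon=0,\\&\partial_t\mathbf Q-(\mathbf E-\mathbf P)/\varepsilon=\varepsilon(\mathbf P\cdot\mathbf P)\mathbf P,&&\partial_t\mathbf P-\mathbf Q/\varepsilon=0.\end{aligned}$$
Fields parallel to ξ give the *flat* branches $0,\pm\sqrt2$. Transverse fields give $\pm\omega_1$ and $\pm\omega_*$, where
$$\omega_1=\tfrac12(\langle r+1\rangle+\langle r-1\rangle)>\sqrt2,\qquad\omega_*=\tfrac12(\langle r+1\rangle-\langle r-1\rangle)\in(0,1).$$
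Equivalently, $2\omega_1^2=2+r^2+\sqrt{4+r^4}$.

**(R0) and (C).** In both systems $\omega_1(r)/r$ is strictly decreasing. So $3\omega_1(r)>\omega_1(3r)$, and (R0) holds for every $k$. The function $\omega_1$ is a smooth symbol of order one on $\mathbb R^d$. Its Hessian eigenvalues, $\omega_1''(r)$ and $\omega_1'(r)/r$, are $\gtrsim\langle r\rangle^{-3}$. This is (C).

**(R1) and (R5).** These conditions concern the zeros of
$$m\omega_1(r)+\omega_i(jr)-\omega_l((m+j)r),\qquad(m,j)\in\{(2,1),(2,3),(4,1)\}.$$
Each such function is analytic and algebraic on $(0,\infty)$. It therefore has finitely many zeros unless it vanishes identically.

The slopes of the branches at infinity are 1 (for $\omega_1$ only), 0 and −1. So the function has nonzero slope at infinity unless $i=l=1$. In that case it is positive, because $\omega_1(r)/r$ is strictly decreasing.

**(G) and (G′).** On $(0,\infty)$, $\omega_1'$ is positive and strictly increasing, and $\omega_*'$ is positive and strictly decreasing. Hence, for all but finitely many $|k|$, (G′) holds and
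$$\nabla\omega_i(k)=\nabla\omega_l(3k)\quad\text{only if both branches are flat.}\tag{15}$$
This implies (G). For KG there are no exceptional values of $k$ here.

**(N$_J$) for KG with $d=1$.** The Taylor series at $r=0$ of $(j^2r^2+v^2)^{1/2}$ has radius of convergence $|v|/j$. The series with $j_i<j$ have larger radii. So none of the finitely many algebraic functions in (N$_J$) vanishes identically, and only finitely many $|k|$ are excluded.

## 7. Sharpness

### 7.1 The powers of ε

Let $\sum_n\sigma^np_n(y)$ be the Taylor series of the solution of the ordinary differential equation $z'=T(z,z,z)$, $z(0)=p(y)$.

**Proposition 5.** Let $n=(J+1)/2$. If $|p_n|_{L^\infty}\gtrsim1$, then $\mathcal E_J\gtrsim\varepsilon^{J+1}$ for small δ.

*Proof.* For small σ, expand the solutions of $(S_J)$ and $(S_\infty)$ in their convergent Picard series. The term of degree $2\nu+1$ in the data has norm $\lesssim(C\sigma)^\nu$, and contains only harmonics $|j|\le2\nu+1$. The two series agree for $\nu<n$. For $\nu=n$ they differ only in the harmonics $\pm(J+2)$.

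For $(S_\infty)$, the top harmonic of the term of degree $2\nu+1$ obeys the same recursion as $\sigma^\nu p_\nu$, except for the propagators. For $\sigma\le\theta\varepsilon^2$ we have $|S_j(\sigma)f-f|_N\lesssim\theta|f|_{N+1}$. Hence, at $\sigma=\theta\varepsilon^2$,
$$u-u^{(J)}=\sigma^n\big(p_ne^{i(J+2)k\cdot y/\delta}+\mathrm{c.c.}+O_W(\theta)\big).$$

The function $p_n$ is uniformly Lipschitz, and the phase runs through a full period over a distance of order δ. For a complex vector $z$, the mean over ϕ of $|ze^{i\phi}+\mathrm{c.c.}|^2$ is $2|z|^2$. So the oscillating term has supremum $\gtrsim1$ for small δ. Now fix θ small. ∎

Let $p=f\mathbf e+O(\delta)$, with $f\ne0$ fixed and $H(k)\mathbf e=\omega\mathbf e$. This includes the data $p=\pi_1(k+\delta D)(f\mathbf e)$ of Theorem 2.

For KG, $z\cdot z$ is conserved, so $p_n=(p\cdot p)^nE^np/n!$. Here $\mathbf e=(\omega,k-iv)$, and $\mathbf e\cdot\mathbf e=2|k|^2-2ik\cdot v\ne0$. Also $E^n\mathbf e\ne0$, since $E$ is normal and $E\mathbf e\neq0$. Proposition 5 therefore applies for every $J$. The powers of ε in Theorems 2, 3 and 4 cannot be improved.

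### 7.2 Proof of Theorem 1(c)

Choose $k$ satisfying (R1) and (15). The upper bound is part (b).

Linear polarization means that the $(\mathbf E,\mathbf Q,\mathbf P)$ components of $\mathbf e$ are $((1-\omega^2)\mathbf a,\,-i\omega\mathbf a,\,\mathbf a)$, for a real unit vector $\mathbf a\perp k$. Then $p_1=(0,0,f^3\mathbf a,0)\neq0$, and Proposition 5 gives $\mathcal E_1\gtrsim\varepsilon^2$. It remains to prove that, for some $c>0$,
$$\mathcal E_1\ge c\delta^3-C\varepsilon^2.\tag{16}$$
A convex combination of these two lower bounds then gives the result.

**The flat waves.** Label the flat branches by their frequencies $\sqrt2\nu$, $\nu\in\{-1,0,1\}$. Denote their projectors by $\pi^\nu$ and the corresponding components of $Z$ by $Z^\nu$. Put
$$\kappa=k/|k|,\qquad g=|k|^{-1}\mathbf a\cdot Df.$$
Note that $g\ne0$, because $f$ is a nonzero Schwartz function.

The projection of $\mathbf a$ onto the direction $k+\delta\xi$ is $\delta|k|^{-1}(\mathbf a\cdot\xi)\kappa$, up to an error at most $C\delta^2|\xi|^2$. In the fast time $t'=t/\varepsilon$, longitudinal amplitudes of the linear system solve
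$$\mathbf E'=-\mathbf Q,\qquad\mathbf Q'=\mathbf E-\mathbf P,\qquad\mathbf P'=\mathbf Q.$$
With the data $(1-\omega^2,-i\omega,1)$, the solution has $\mathbf P=\sum_\nu c_\nu e^{-i\sqrt2\nu t'}$, where
$$c_0=1-\omega^2/2,\qquad c_{\pm1}=\omega(\omega\pm\sqrt2)/4>0.$$
Now use the initial value in (5) and the bound $L_1Z^\nu=O(\delta)$. For $\sigma\le\theta\le\min(1,\tau)$, the $\mathbf P$ component of $Z^\nu$ equals
$$\delta e^{-i\sqrt2\nu\sigma/\varepsilon^2}\big(c_\nu g\kappa+O(\theta+\delta)\big).$$

**The residual.** By §3 and (7), the terms (6) with at most two factors $Z_i$ are $O_W(\varepsilon^2+\delta^4)$. By (15) and Lemma 2(b), the same bound holds for the terms with three such factors, unless all four branches are flat. By Lemma 2(a), it also holds for the flat terms with $\nu\ne\nu_1+\nu_2+\nu_3$.

In the remaining terms the phase Φ vanishes identically. Therefore, for $\sigma\le\theta$,
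$$R(\sigma)=\sigma\delta^3g^3\,\mathbf b(\sigma)+O_W(\theta^2\delta^3+\varepsilon^2+\delta^4),$$
where
$$\mathbf b(\sigma)=\sum_\nu C_\nu e^{-i\sqrt2\nu\sigma/\varepsilon^2}\pi^\nu(3k)(0,0,\kappa,0),\qquad C_\nu=\sum_{\nu_1+\nu_2+\nu_3=\nu}c_{\nu_1}c_{\nu_2}c_{\nu_3}.$$

We have $C_1=3c_1(c_0^2+c_1c_{-1})>0$. The eigenvector for $\sqrt2$ has a nonzero $\mathbf Q$ component, so $\pi^1(3k)(0,0,\kappa,0)\neq0$. By orthogonality, $|\mathbf b(\sigma)|$ is a positive constant.

**Conclusion.** By Lemma 1(ii), at $\sigma=\theta$,
$$u-u^{(1)}=\theta\delta^3\big(g^3\mathbf b(\theta)e^{3ik\cdot y/\delta}+\mathrm{c.c.}\big)+O_W(\theta^2\delta^3+\varepsilon^2+\delta^4).$$
As in Proposition 5, the expression in parentheses has supremum $\gtrsim1$ for small δ. Fix θ small, and then take δ small. This proves (16). ∎

### 7.3 A hypothesis beyond those of [CL] is necessary

Take $A=0$ and the following system on $\mathbb C^3\simeq\mathbb R^6$:
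$$\partial_tz_1+\frac i\varepsilon z_1=0,\qquad\partial_tz_2+\frac{2i}\varepsilon z_2=0,\qquad\partial_tz_3+\frac{4i}\varepsilon z_3=\varepsilon z_1^2z_2.$$
Use the data $(1,\delta,0)f(x/\beta)e^{ik\cdot x/\varepsilon}$. The branches are $\pm1,\pm2,\pm4$, and ω = 1. So (P), (R0) and the spectral gap condition of [CL] hold, while (R1) and (G) fail.

The exact solution has $|z_3|=\varepsilon t\,\delta|f(x/\beta)|^3$, and the SVEA has $z_3=0$. Hence $\mathcal E_1=\tau\delta|f|^3_{L^\infty}$. Theorem 1 is therefore false if both (R1) and (G) are dropped.
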